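\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Hp}{H^3_{\mathrm{perm}}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fs}{\mathfrak{s}}\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cores}{cores}

\numberwithin{equation}{section}

\title[Noether's Problem for $p$-Groups with Two Generators]
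{Noether's Problem for $p$-Groups\\ with Two Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract. For a finite group $G$, let $\bC(G)$ be the field of
invariants of its regular representation. Let $p$ be an odd prime, and let $G$
be a $p$-group with two generators, of class at most $(p+1)/2$, whose commutator
subgroup has exponent dividing $p$. We prove the following.
Theorem. The unramified cohomology of $\bC(G)$ vanishes in both degrees $2$ and
$3$ if and only if $G$ has an abelian subgroup of index at most $p$ or is
isoclinic to a member of one explicit sequence $E_2,E_3,\ldots$. In the first
case $\bC(G)$ is rational.
For every $n$ and every $p\geq 2n-3$, this decides Noether's problem over $\bC$
for the two-generator groups of exponent $p$ and order $p^n$, with no exception
if $n$ is odd and at most one if $n$ is even. We also show that, under the same
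conditions on class and exponent, the negative answer passes from a
two-generator quotient to the whole group.

\section{Introduction}\label{seintro}

A finite group $G$ permutes a set of variables $x_g$ $(g\in G)$ by left
translation. For a field $k$, the invariants form a subfield
$k(G)=k(x_g: g\in G)^G$, and Noether's problem is to decide whether $k(G)$ is
rational (purely transcendental) over $k$. A weaker property is retract
rationality. For infinite $k$ it is equivalent to the existence of a generic
$G$-Galois extension over $k$ \cite{Sa2}. Saltman \cite{Sa1} showed that even
this can fail when $k=\bC$ and $G$ is a $p$-group. One would like to know for
which $p$-groups it fails.

The standard obstructions are the unramified cohomology groups
$H^i_{\nr}(\bC(G),\QZ)$ of \cite{CTO}, which we abbreviate to
$H^i_{\nr}(\bC(G))$. They vanish for $i>0$ when $\bC(G)$ is retract rational
\cite{Me}. In degrees $2$ and $3$ they can be expressed in terms of $G$.

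\begin{definition}\label{defU}
Write $H_n(G)=H_n(G,\bZ)$, and identify $H^n(G,\QZ)$ with
$\mathrm{Hom}(H_n(G),\QZ)$. If $g\in G$ centralizes a subgroup $H$ and
$\alpha\in H_2(H)$, let $\alpha\times g\in H_3(G)$ be the image of the cross
product of $\alpha$ with the generator of $H_1(\bZ)$ under $H\times\bZ\to G$,
$(h,i)\mapsto hg^i$. Let $U(G)\subset H_3(G)$ be the subgroup generated by all
such classes.

For finite $G$, let $B_0(G)$ be the group of classes in $H^2(G,\QZ)$ which vanish
on all abelian subgroups with at most two generators. Let
$\Hp(G)\subset H^3(G,\QZ)\cong H^4(G,\bZ)$ be the subgroup generated by the classes
$\cores_H^G(\delta\chi\cup\delta\psi)$. Here $H$ is a subgroup of $G$,
$\chi,\psi\in H^1(H,\QZ)$, and $\delta:H^1(H,\QZ)\to H^2(H,\bZ)$ is the
connecting map.
\end{definition}

\begin{theorem}\label{thBP}
Let $G$ be a finite group.

{\rm (1) (Bogomolov \cite{Bo})} $H^2_{\nr}(\bC(G))\cong B_0(G)$.

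{\rm (2) (Peyre \cite[Theorem 1]{Pe})} Let $U(G)^\perp\subset H^3(G,\QZ)$ be the
annihilator of $U(G)$. It contains $\Hp(G)$, and if $|G|$ is odd, then
\[
H^3_{\nr}(\bC(G))\cong U(G)^\perp/\Hp(G).
\]

{\rm (3) (Bogomolov and B\"ohning \cite{BB})} If $G_1$ and $G_2$ are isoclinic,
then $\bC(G_1)$ and $\bC(G_2)$ are stably isomorphic. In particular they have the
same unramified cohomology.
\end{theorem}

Peyre writes $U(G)^\perp$ as the common kernel of residue maps
$\partial_{H,g}:H^3(G,\QZ)\to H^2(H,\QZ)$; these are given by
$\partial_{H,g}(b)(\alpha)=\pm b(\alpha\times g)$. Two groups are isoclinic if
there are isomorphisms between their central quotients and between their
commutator subgroups which are compatible with the commutator maps.

Groups with two generators have a particular place in this subject. The field
$\bC(G)$ is rational for metacyclic $p$-groups \cite{Ka} and for two-generator
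$p$-groups of class two \cite{Mi}. Bogomolov \cite[Lemma 4.11]{Bo} asserted that
$B_0(G)=0$ for small groups with $G/[G,G]\cong C_p\times C_p$. Counterexamples of
order $p^5$ were found by Moravec \cite{Mo} for small $p$ and by Hoshi and Kang
\cite{HK} for all odd $p$. In James's notation for isoclinism families, the
following is known in small orders.

\begin{theorem}\label{thknown}
Let $p$ be an odd prime and $G$ be a $p$-group.

{\rm (1) (Chu and Kang \cite{CK})} If $|G|\leq p^4$, then $\bC(G)$ is rational.

{\rm (2) (Hoshi, Kang and Kunyavskii \cite{HKK})} If $|G|=p^5$, then
$B_0(G)\neq0$ exactly when $G$ lies in $\Phi_{10}$.

{\rm (3) (Hoshi, Kang and Yamasaki \cite{HKY})} If $|G|=5^5$ or $7^5$, then
$H^3_{\nr}(\bC(G))\neq 0$ exactly when $G$ lies in $\Phi_6$, $\Phi_7$ or
$\Phi_{10}$.
\end{theorem}

These results rest on lists of groups, and part (3) on a computer calculation.
For arbitrary order, Fern\'andez-Alcober and Jezernik \cite{FJ} decided when
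$B_0(G)=0$ for groups of maximal class. Our purpose is to treat two-generator
groups of arbitrary order, using degrees $2$ and $3$ together. To state the
result we need some Lie algebras. By the Lazard correspondence
\cite[Chapter 10]{Kh}, a nilpotent Lie algebra $\fg$ over $\bF_p$ of class $<p$
determines a group $\exp\fg$ of exponent $p$ and of the same class.

\begin{definition}\label{defq}
For $r\geq1$, $m\geq 2r$ and $\varepsilon\in\bF_p$, let $\fq(m,r,\varepsilon)$ be
the Lie algebra over $\bF_p$ with basis $x,y_0,\ldots,y_{m-1},z$ and brackets
\begin{gather*}
[x,y_i]=y_{i+1}\quad(0\leq i\leq m-2),\qquad [x,y_{m-1}]=\varepsilon z,\\
[y_i,y_j]=(-1)^iz\quad (i+j=2r-1).
\end{gather*}
All other pairs of basis vectors commute. Put $\fe_r=\fq(2r,r,0)$ and
$\fd_r=\fq(2r+1,r,0)$. Both have class $2r+1$. When $2r+1<p$, put
$E_r=\exp\fe_r$ and $D_r=\exp\fd_r$.
\end{definition}

The group $E_r$ has order $p^{2r+2}$ and has an extraspecial maximal subgroup;
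$\fe_r$ is one of Vergne's graded filiform algebras \cite{Ve}. The algebra $\fd_r$
is a double extension in the sense of Medina and Revoy \cite{MR}, so it carries a
non-degenerate invariant quadratic form. The group $D_1$ lies in $\Phi_6$.

We shall consider $p$-groups $G$, with $p$ odd, satisfying
\begin{equation}\tag{$*$}
\text{$G$ has class $\leq (p+1)/2$, and $g^p=1$ for all $g\in[G,G]$.}
\end{equation}
Here is our main theorem.

\begin{theorem}\label{thmain}
Let $G$ be a $p$-group which is generated by two elements and satisfies $(*)$.
Then $B_0(G)=H^3_{\nr}(\bC(G))=0$ if and only if

{\rm (i)} $G$ has an abelian subgroup of index $\leq p$, or

{\rm (ii)} $G$ is isoclinic to $E_r$ for some $r\geq2$.

\noindent In case {\rm (i)}, $\bC(G)$ is rational. If neither {\rm (i)} nor
{\rm (ii)} holds, then $k(G)$ is not retract rational for any field $k$ of
characteristic $0$.
\end{theorem}

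For groups of a given order this reads as follows.

\begin{theorem}\label{thorder}
Let $n\geq3$ and let $p\geq 2n-3$ be a prime. Among the two-generator groups of
exponent $p$ and order $p^n$, exactly one has an abelian maximal subgroup, and for
this group $\bC(G)$ is rational. For all the others $\bC(G)$ is not retract
rational, with the possible exception of $E_{(n-2)/2}$ when $n\geq 6$ is even.
\end{theorem}

The negative part of Theorem \ref{thmain} is a special case of a statement about
groups with any number of generators.

\begin{theorem}\label{thquot}
Let $G$ be a $p$-group satisfying $(*)$. Suppose that $G$ has a two-generator
quotient $Q$ which satisfies neither {\rm (i)} nor {\rm (ii)} of Theorem
\ref{thmain}. Then $B_0(G)\neq0$ or $H^3_{\nr}(\bC(G))\neq0$. Hence there is no
generic $G$-Galois extension over any field of characteristic $0$.
\end{theorem}

For example, $Q$ may be any group of order $p^5$ in $\Phi_6$ or $\Phi_{10}$.
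So Noether's problem has a negative answer for every group satisfying $(*)$ which
maps onto one of the groups of Hoshi and Kang.

We do not decide whether $\bC(E_r)$ is rational for $r\geq 2$, and we do not
classify the two-generator groups which violate $(*)$.

The difficulty in proving Theorem \ref{thquot} is that an unramified class of a
quotient may become zero on $G$. We deal with this differently in the two degrees.
In degree $2$, if the class becomes zero, then $G$ maps onto a larger quotient.
This leads either to $B_0(G)\neq 0$ or to a surjection $G\to D_r$. In degree $3$,
the invariant quadratic form gives an unramified class of $D_r$ which is non-zero
on a subgroup of order $p$ of $[D_r,D_r]$. Such a class survives on every group
over $D_r$ satisfying $(*)$, because $\Hp(G)$ vanishes on the subgroups of order
$p$ of $[G,G]$.

Section \ref{selem} contains three lemmas. The groups $D_r$ and $E_r$ are studied
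in Section \ref{seDE}, and the quotient $D_r$ is produced in Section \ref{seLie}.
The theorems above are proved in Section \ref{seproof}. No computer calculation
is used.

Standing notations. The prime $p$ is odd, and Lie algebras are finite-dimensional
and nilpotent over $\bF_p$. We identify the underlying sets of $\fg$ and
$\exp\fg$. Then $g^a=ag$, subalgebras are subgroups, the two lower central series
agree, two elements commute if and only if their bracket is zero, and
$h\mapsto ghg^{-1}$ is the map $\exp(\ad g)$.

For commuting elements $g_1,\ldots,g_n$ of a group $G$, we write
$\{g_1,\ldots,g_n\}\in H_n(G)$ for the image of the fundamental class of $\bZ^n$.
Within an abelian subgroup this symbol is multilinear and alternating. For finite
$G$, we have $B_0(G)=0$ if and only if the classes $\{g,h\}$ generate $H_2(G)$.
The group $U(G)$ contains all classes $\{g_1,g_2,g_3\}$, and it is generated by
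them if $B_0(C_G(g))=0$ for every $g\in G$. If $g^p=1$, we write
$\lambda(g)\in H_3(G)$ for the image of a fixed generator of $H_3(\bZ/p)$ under
$1\mapsto g$. Note that $\lambda(g^a)=a^2\lambda(g)$.

\section{Three lemmas}\label{selem}

\begin{lemma}\label{lemperm}
Let $G$ be a $p$-group of class $c\leq(p+1)/2$, and let $g\in[G,G]$ with $g^p=1$.
Then $b(\lambda(g))=0$ for every $b\in\Hp(G)$.
\end{lemma}

\begin{proof}
Let $K$ be a subgroup of $G$, let $u\in H^4(K,\bZ)$, and let $h\in K$ with
$h^p=1$. Denote by $u[h]\in H^4(\bZ/p,\bZ)=\bF_p$ the pull-back of $u$ along
$1\mapsto h$. For a character $\chi$ of $K$ define $\chi[h]\in\bF_p$ by
$\chi(h)=\chi[h]/p$, so that $(\delta\chi\cup\delta\psi)[h]=\chi[h]\psi[h]$.
Call $u$ good if $u[h]=0$ for all $h\in K\cap[G,G]$ with $h^p=1$. We must show that
$\cores_H^G(\delta\chi\cup\delta\psi)$ is good. This is clear if $H=G$.

Suppose that $K$ has index $p$ in a subgroup $K_1$, and take
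$y\in K_1\setminus K$. For $h\in K_1$ with $h^p=1$, the double coset formula gives
\begin{equation}\label{eqcores}
(\cores_K^{K_1}u)[h]=
\begin{cases}
\sum_{i=0}^{p-1}u[y^ihy^{-i}]&\text{if }h\in K,\\
0&\text{if }h\notin K.
\end{cases}
\end{equation}
So corestriction in index $p$ preserves good classes. A proper subgroup $H$ is
joined to $G$ by a chain of subgroups with successive indices $p$. It therefore
suffices to treat the first step, where $K=H$ and $u=\delta\chi\cup\delta\psi$.

Let $h\in H\cap[G,G]$ with $h^p=1$. Let $\bar h$ be its image in the additive group
$H/[H,H]$, on which $y$ induces an automorphism $\sigma$. The element
$(\sigma-1)^j\bar h$ is killed by $p$ and is represented by an element of the term
$\gamma_{j+2}(G)$ of the lower central series. Hence
\[
\sigma^i\bar h=\sum_{j=0}^{c-2}\binom{i}{j}(\sigma-1)^j\bar h .
\]
Thus $\chi[y^ihy^{-i}]$ and $\psi[y^ihy^{-i}]$ are polynomials in $i$ over $\bF_p$
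of degree $\leq c-2$. Their product has degree $\leq 2c-4<p-1$, so its sum over
$i\in\bF_p$ is zero. By \eqref{eqcores}, $\cores_H^{K_1}u$ is good.
\end{proof}

We shall use the following fact about an alternating form $\omega$ on a vector
space $V$:
\begin{equation}\label{eqspan}
\Ker(\omega:\Lambda^2V\to\bF_p)\ \text{ is spanned by the $v\wedge w$ with }
\omega(v,w)=0 .
\end{equation}
To see it, take a basis consisting of symplectic pairs $e_i,f_i$ and of vectors in
the radical. All products of two basis vectors other than the $e_i\wedge f_i$ are
of the required type. Modulo these products,
$e_i\wedge f_i-e_j\wedge f_j$ equals $(e_i+e_j)\wedge(f_i-f_j)$, which is also of
that type.

\begin{lemma}\label{lemB0}
{\rm (1)} If $H$ has exponent $p$ and $|[H,H]|\leq p$, then $B_0(H)=0$.

{\rm (2)} If $2r+1<p$, then $B_0(D_r)=B_0(E_r)=0$.
\end{lemma}

\begin{proof}
An element of $B_0$ is represented by a central extension by
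$\QZ\subset\bC^\times$ in which commuting elements have commuting lifts. We show
that such an extension splits.

(1) Let $\widetilde H$ be the extension. Since $[H,H]$ is central in $H$, its
preimage is central in $\widetilde H$. The commutator of $\widetilde H$ therefore
defines a surjection $\Lambda^2(H/[H,H])\to[\widetilde H,\widetilde H]$. By
\eqref{eqspan} it factors through $[H,H]$. Thus $[\widetilde H,\widetilde H]$ meets
$\QZ$ trivially, and the extension splits because $\QZ$ is divisible.

(2) Write the group as $\exp\fq(m,r,0)=N\rtimes\langle x\rangle$, where
$N=\langle y_0,\ldots,y_{m-1},z\rangle$, and let $\sigma$ be conjugation by $x$.
By (1) the extension has a homomorphic section $s$ over $N$. Choose a lift
$\tilde x$ of $x$ of order $p$. Then
$\tilde xs(n)\tilde x^{-1}=\chi(n)s(\sigma n)$ for a character $\chi$ of
$N/\langle z\rangle$. The kernel of $\sigma-1$ on $N/\langle z\rangle$ is spanned
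by $y_{m-1}$, and $\chi(y_{m-1})=1$ because $y_{m-1}$ commutes with $x$. Hence
$\chi(n)=\psi(\sigma n)\psi(n)^{-1}$ for some character $\psi$. The image of the
section $\psi s$ is normalized by $\tilde x$, and together they generate a
complement to $\QZ$.
\end{proof}

The third lemma is proved by the usual method for monomial actions (compare
\cite{Ka,Mi}), and we make no claim of novelty for it.

\begin{lemma}\label{lemrat}
If a $p$-group $G$ has an abelian subgroup $A$ of index $\leq p$, then $\bC(G)$ is
rational.
\end{lemma}

\begin{proof}
A finite group acting diagonally has a rational field of invariants, generated by
monomials. So we may assume $[G:A]=p$. Take $x\in G\setminus A$. The regular
representation has a basis of $A$-eigenvectors $x^iv_\chi$, where $0\leq i<p$ and
$\chi$ runs over the characters of $A$. The $A$-invariant field $F$ is generated by
the monomials in this basis whose exponents lie in a $C_p$-stable sublattice
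$M\subset\bZ[C_p]^{|A|}$ of $p$-power index. The element $x$ induces an
automorphism $\tau$ of $F$ of order $p$, sending monomials to scalar multiples of
monomials.

By Reiner's classification \cite{Re}, $M$ is a direct sum of copies of $\bZ$,
$\bZ[\zeta_p]$ and $\bZ[C_p]$ provided that the $\bZ[\zeta_p]$-module
$\Ker(1+\tau+\cdots+\tau^{p-1}:M\to M)$ has trivial Steinitz class. This module has
$p$-power index in a free module, and the only prime over $p$ is the principal
ideal $(1-\zeta_p)$. So the condition holds.

Let $t$ be a monomial generating one of the summands. For $\bZ$, the element $t$ is
an eigenvector of $\tau$. For $\bZ[C_p]$, the variables $\tau^it$ are permuted by
$\tau$. For $\bZ[\zeta_p]$, rescale $t$ so that $\prod_i\tau^it=1$. Then the
$\tau^it$ generate the function field of $\mathbb P^{p-1}$, with $\tau$ permuting
the coordinates $s_i$ cyclically and $t=s_1/s_0$. In each case the action can be
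diagonalized. So $F$ is generated by algebraically independent eigenvectors of
$\tau$, and $F^{\langle\tau\rangle}$ is rational.
\end{proof}

\section{The groups $D_r$ and $E_r$}\label{seDE}

For either group, let $N$ be the subgroup generated by the $y_i$ and $z$. Let $W$
be the linear span of the $y_i$, which we also identify with $N/\langle z\rangle$.
Define $\omega$ on $W$ by the Lie bracket $[v,w]=\omega(v,w)z$. Put $X=\ad x$, and
let $\sigma=\exp X$ be conjugation by $x$.

\begin{theorem}\label{thD}
Let $r\geq1$ and $p\geq4r+1$. Then $\lambda(y_r)\notin U(D_r)$.
\end{theorem}

\begin{proof}
Write $D=D_r$. Let $t$ be a positive integer which is a primitive root modulo $p$.
We use two commuting automorphisms of $\fd_r$, and hence of $D$:
\begin{align*}
\mu&:\ x\mapsto x,\quad y_i\mapsto ty_i,\quad z\mapsto t^2z,\\
\nu&:\ x\mapsto tx,\quad y_i\mapsto t^iy_i,\quad z\mapsto t^{2r-1}z.
\end{align*}
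They multiply $\lambda(y_r)$ by $t^2$ and by $t^{2r}$ respectively.

Step 1. We show that it suffices to prove $\lambda(y_r)\neq0$ in $H_3(D)$.

The center of $D$ is $Z=\langle y_{2r},z\rangle$. If $g\notin N$, then
$C_D(g)=\langle g\rangle\times Z$, since the kernel of $X$ on $W$ is spanned by
$y_{2r}$. It follows that $C_D(g)\subset N$ for $g\in N\setminus Z$. By Lemma
\ref{lemB0}, all centralizers have trivial $B_0$. So $U(D)$ is generated by the
classes $\{g_1,g_2,g_3\}$.

If all $g_i$ lie in $N$, this class is a combination of classes $\{w_1,w_2,w_3\}$
and $\{w_1,w_2,z\}$ with commuting $w_i\in W$. These are multiplied by $t^3$ and
$t^4$ under $\mu$. If some $g_i$ lies outside $N$, the class is a multiple of
$\{g_i,y_{2r},z\}$. Since $y_{2r}$ and $z$ are central, $g\mapsto\{g,y_{2r},z\}$ is
a homomorphism $D\to H_3(D)$. Its image is generated by $\{x,y_{2r},z\}$ and
$\{y_0,y_{2r},z\}$, which are again multiplied by $t^3$ and $t^4$.

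Hence $(\mu-t^3)(\mu-t^4)$ kills $U(D)$. It multiplies $\lambda(y_r)$ by
$(t^2-t^3)(t^2-t^4)$, which is prime to $p$ because $p\geq5$. So $\lambda(y_r)$
can lie in $U(D)$ only if it is zero.

Step 2. Let $\Gamma=N\rtimes\langle\xi\rangle$, where $\xi$ has infinite order and
acts as $\sigma$. We show that $\lambda(y_r)\neq0$ in $H_3(\Gamma)$.

By the Wang sequence, the kernel of $H_3(N)\to H_3(\Gamma)$ is $(\sigma-1)H_3(N)$.
So it is enough to find a $\sigma$-invariant class in
$H^3(N,\QZ)\cong H^4(N,\bZ)$ which is non-zero on $\langle y_r\rangle$. Define a
symmetric form on $W$ by $(y_i,y_j)=(-1)^i$ if $i+j=2r$, and $(y_i,y_j)=0$
otherwise. The operator $X$ is skew for this form, so $\sigma$ preserves it. The
quadratic form $w\mapsto(w,w)$ is a $\sigma$-invariant element of
$S^2(W^*)\subset H^4(W,\bZ)$, and it is non-zero at $y_r$. Its inflation to $N$ is
the required class.

Step 3. The map $\pi:\Gamma\to D$, $\xi\mapsto x$, has central kernel
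$\langle\xi^p\rangle\cong\bZ$. Define
\[
\theta:H_2(N)\to H_3(\Gamma),\qquad\theta(\alpha)=\alpha\times\xi^p .
\]
We show that the kernel of $\pi_*:H_3(\Gamma)\to H_3(D)$ is the image of $\theta$.

The Gysin sequence of the principal circle bundle $B\Gamma\to BD$ contains
\[
H_2(D)\xrightarrow{\ \tau\ }H_3(\Gamma)\xrightarrow{\ \pi_*\ }H_3(D),
\]
and $\tau(\pi_*\alpha)=\pm\alpha\times\xi^p$ for $\alpha\in H_2(\Gamma)$. Since
$B_0(D)=0$, the description of centralizers shows, as in Step 1, that $H_2(D)$ is
generated by the image of $H_2(N)$ and the classes $\{x,v\}$ with $v\in Z$. For the
latter, $\tau\{x,v\}=\pm\{\xi,v,\xi^p\}=0$. This proves the assertion.

Step 4. It remains to show that $\lambda(y_r)\in H_3(\Gamma)$ is not in the image
of $\theta$. Suppose that $\lambda(y_r)=\theta(\alpha)$.

Extend $\mu$ and $\nu$ from $N$ to endomorphisms of $\Gamma$ by $\mu(\xi)=\xi$ and
$\nu(\xi)=\xi^t$. On homology we have
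\[
\theta\sigma=\theta,\qquad\mu\theta=\theta\mu,\qquad\nu\theta=t\,\theta\nu .
\]
Since $B_0(N)=0$, we have $H_2(N)=P\oplus P'$, where $P$ is spanned by the
$\{v,w\}$ with commuting $v,w\in W$, and $P'$ by the $\{w,z\}$. These are the
eigenspaces of $\mu$ for $t^2$ and $t^3$. So we may assume $\alpha\in P$. In
Ganea's exact sequence
\[
W\otimes\langle z\rangle\to H_2(N)\to\Lambda^2W
\xrightarrow{\ \omega\ }\langle z\rangle
\]
the first map has image $P'$. So $P$ is identified with $K=\Ker\omega$, compatibly
with $\sigma$ and $\nu$.

Give $y_i\wedge y_j$ the degree $i+j$. Then $K=\bigoplus_{d=1}^{4r-1}K_d$, and
$\nu$ acts on $\theta(K_d)$ by $t^{d+1}$. As $|d+1-2r|\leq2r<p-1$, this equals
$t^{2r}$ only for $d=2r-1$. So we may assume $\alpha\in K_{2r-1}$.

The part of $\Lambda^2W$ of degree $2r-1$ has the basis
$u_i=y_i\wedge y_{2r-1-i}$ $(0\leq i\leq r-1)$, and $\omega(u_i)=(-1)^i$. Hence
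$K_{2r-1}$ is spanned by the elements
\[
u_i+u_{i+1}=X(y_i\wedge y_{2r-2-i})\qquad(0\leq i\leq r-2),
\]
where $X$ acts on $\Lambda^2W$ as a derivation. Thus $K_{2r-1}\subset XK$. Since
$4r<p$, the action of $\sigma$ on $\Lambda^2W$ is $\sum_{j=0}^{4r}X^j/j!$, and so
$XK=(\sigma-1)K$. Therefore $\theta(\alpha)=0$, which contradicts Step 2.
\end{proof}

\begin{theorem}\label{thE}
Let $r\geq2$ and $2r+1<p$. Then $H^3_{\nr}(\bC(E_r))=0$.
\end{theorem}

\begin{proof}
Write $E=E_r$ and $L=E/\langle z\rangle=W\rtimes\langle x\rangle$. Let
$e\in H^2(L,\bF_p)$ be the class of the extension $E\to L$. Denote by $\iota$ the
map on cohomology induced by $\bF_p\subset\QZ$, and by $\beta$ the mod $p$
Bockstein. Let $b\in U(E)^\perp$. We must prove $b\in\Hp(E)$.

Step 1. We show that $b$ is inflated from $L$.

The restriction of $b$ to $A=\langle y_0,z\rangle\cong C_p\times C_p$ lies in
$H^4(A,\bZ)=S^2(A^*)$. The elements $y_0+iz$ are conjugate in $E$, so this
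quadratic form takes the same value on all of them. Hence it vanishes at $z$, and
$b$ restricts to zero on $\langle z\rangle$.

Consider the Hochschild--Serre spectral sequence of $E\to L$ with coefficients in
$\QZ$. Since $H^2(\langle z\rangle,\QZ)=0$, the class $b$ determines an element
\[
\eta\in H^2(L,H^1(\langle z\rangle,\QZ))=H^2(L,\bF_p),
\]
and $b$ is inflated from $L$ if $\eta=0$. We have
$\iota(\eta\cup e)=\pm d_2\eta=0$, and hence $\beta(\eta\cup e)=0$.

By naturality of the spectral sequence for the multiplication map
$E\times\langle z\rangle\to E$, the inflation of $\iota(\eta)$ to $E$ is
$\pm\partial_{E,z}(b)=0$. The kernel of $H^2(L,\QZ)\to H^2(E,\QZ)$ is generated by
$\iota(e)$. As $L$ has exponent $p$, the kernel of $\iota$ on $H^2(L,\bF_p)$ is
$\beta H^1(L,\bF_p)$. So $\eta=ae+\beta\chi$ with $a\in\bF_p$ and
$\chi\in H^1(L,\bF_p)$, and
\begin{equation}\label{eqbock}
2a\,e\cup\beta e+\beta\chi\cup\beta e=0 .
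\end{equation}

Restrict this to $H^*(W,\bF_p)=\Lambda(W^*)\otimes S(W^*)$. Since $N$ has exponent
$p$, the class $e|_W$ is a non-zero multiple of $\omega\in\Lambda^2W^*$. The two
terms of \eqref{eqbock} have different exterior degrees, and
$\omega\cup\beta\omega\neq0$ because $r\geq2$. Hence $a=0$ and $\chi|_W=0$. Next
restrict to $\langle x+y_0,y_{2r-1}\rangle\cong C_p\times C_p$. The preimage of
this subgroup in $E$ is non-abelian, so $\beta e$ is non-zero on it, and
\eqref{eqbock} gives $\chi(x+y_0)=0$. Thus $\chi=0$ and $\eta=0$.

Step 2. Let $b$ be the inflation of $b'\in H^3(L,\QZ)$. For $u,v,w\in W\subset L$
define $\varphi(u,v,w)\in\bF_p$ by $b'(\{u,v,w\})=\varphi(u,v,w)/p$. We show that
$b'$ may be chosen with $\varphi=0$.

The form $\varphi$ is alternating, trilinear and $\sigma$-invariant. It vanishes on
pairwise $\omega$-orthogonal triples, since these lift to commuting triples in $E$.
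For a symplectic basis $e_i,f_i$ of $W$ put
\[
\ell(w)=\frac1{r-1}\sum_{i=1}^r\varphi(w,e_i,f_i).
\]
This linear form does not depend on the basis, so it is $\sigma$-invariant. For
$w\neq0$, the form $\varphi(w,\cdot,\cdot)$ on $w^\perp/\langle w\rangle$ is a
multiple of $\omega$ by \eqref{eqspan}. Taking $e_1=w$ shows that the factor is
$\ell(w)$. Every three-dimensional subspace of $W$ contains a non-zero vector
orthogonal to the whole subspace. It follows that $\varphi=\omega\wedge\ell$.

Being $\sigma$-invariant, $\ell$ extends to an element of $H^1(L,\bF_p)$. The class
$\iota(e\cup\ell)$ inflates to zero on $E$. Subtracting a suitable multiple of it
from $b'$, we obtain $\varphi=0$.

Step 3. By Lemma \ref{lemrat}, $\bC(L)$ is rational. So $B_0(L)=0$ and
$U(L)^\perp=\Hp(L)$. A proper centralizer in $L$ is either $W$ or a group of order
$p^2$. Hence $U(L)$ is generated by the classes $\{u,v,w\}$ with $u,v,w\in W$. By
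Step 2, $b'\in U(L)^\perp=\Hp(L)$. Inflation commutes with corestriction, so
$b\in\Hp(E)$.
\end{proof}

\section{Lie algebras with two generators}\label{seLie}

\begin{lemma}\label{lemform}
Let $\fq$ be a Lie algebra with two generators, and let $\fn$ be an ideal of
codimension one with $\dim[\fn,\fn]=1$. Then $\fq\cong\fq(m,r,\varepsilon)$ for
some $\varepsilon$, where $m=\dim\fq-2$ and $2r$ is the rank of the alternating
form which the bracket defines on $\fn/[\fn,\fn]$.
\end{lemma}

\begin{proof}
The ideal $[\fn,\fn]=\langle z\rangle$ is central because $\fq$ is nilpotent.
Choose generators $x\notin\fn$ and $y\in\fn$ of $\fq$, and put $X=\ad x$. Then
$y,Xy,\ldots,X^{m-1}y$ is a basis of $\fn/\langle z\rangle$, and
$X^my\in\langle z\rangle$. Write $[v,w]=\omega(v,w)z$ on $\fn$. The Jacobi identity
gives $\omega(Xv,w)=-\omega(v,Xw)$. So
\[
\omega(X^iy,X^jy)=(-1)^ia_{i+j},\qquad\text{where } a_n=\omega(y,X^ny).
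\]
Taking $i=j$ shows that $a_n=0$ for even $n$. Let $2r-1$ be the largest $n$ with
$a_n\neq0$, and rescale $z$ so that $a_{2r-1}=1$. Replacing $y$ by $y+sX^{2j}y$
changes $a_n$ to $a_n+2sa_{n+2j}+s^2a_{n+4j}$. Doing this for $j=1,\ldots,r-1$ in
turn, with suitable $s$, we make $a_{2r-3},\ldots,a_1$ zero. Now put $y_i=X^iy$.
\end{proof}

\begin{lemma}\label{lemquot}
Let $\fh$ be a Lie algebra of class $<p$ with two generators. Suppose that $\fh$
has no abelian ideal of codimension $\leq1$ and is not isomorphic to any $\fe_r$
with $r\geq2$. Then $\fh$ has a quotient $\fq(m,r,\varepsilon)$ with $m>2r$.
\end{lemma}

\begin{proof}
Step 1. Let $\fq$ be a quotient of $\fh$ of least dimension having no abelian ideal
of codimension $\leq1$. The quotient of $\fq$ by a central line has an abelian
ideal of codimension one, and Lemma \ref{lemform} applies to its preimage. So
$\fq\cong\fq(m,r,\varepsilon)$, and we may assume $m=2r$. Replacing $x$ by
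$x-\varepsilon y_0$, we get $\fq\cong\fe_r$. Here $r\geq2$, because
$\langle x,y_1,z\rangle$ is an abelian ideal of $\fe_1$.

As $\fh\not\cong\fe_r$, it has a quotient $\fs$ which is a central extension of
$\fe_r$ by a line $\langle d\rangle$. Lift $x$ and the $y_i$ to $\fs$, keeping
their names, and lift $z$ as $[y_0,y_{2r-1}]$. Let
$\fm=\langle y_0,\ldots,y_{2r-1},z,d\rangle$, an ideal of codimension one.

Step 2. We show that $z$ is central in $\fs$.

Since $r\geq2$, for each $j$ there is an $i$ such that $y_j$ commutes with both
$y_i$ and $y_{2r-1-i}$ modulo $d$. As $z\equiv\pm[y_i,y_{2r-1-i}]$ modulo $d$, the
Jacobi identity gives $[z,y_j]=0$. So the bracket of $\fm$ has the form
\[
[v,w]=\omega(v,w)z+\omega'(v,w)d
\]
for alternating forms $\omega,\omega'$ on $\fm/\langle z,d\rangle$. Write
$[x,z]=ad$ with $a\in\bF_p$, and put $X=\ad x$. The Jacobi identity gives
\begin{equation}\label{eqjac}
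a\,\omega(v,w)=\omega'(Xv,w)+\omega'(v,Xw).
\end{equation}
Put $y_{2r}=0$ and $f_i=\omega'(y_i,y_{2r-i})$. For $(v,w)=(y_i,y_{2r-1-i})$,
equation \eqref{eqjac} reads $a=(-1)^i(f_i+f_{i+1})$. Summing over
$0\leq i\leq2r-1$ gives $2ra=f_0-f_{2r}=0$. Since $2r+1<p$, we obtain $a=0$.

Step 3. If $\omega'=0$, then Lemma \ref{lemform} gives
$\fs\cong\fq(2r+1,r,\varepsilon')$. Suppose that $\omega'\neq0$. We have
$\omega'(y_0,y_{2r-1})=0$ by the choice of $z$, and $\omega'(y_i,y_{2r-1})=0$ for
$i\geq1$ by \eqref{eqjac}. So $\omega'$ has rank $2r'<2r$, and Lemma \ref{lemform}
gives $\fs/\langle z\rangle\cong\fq(2r,r',\varepsilon')$.
\end{proof}

The next lemma uses the interpretation of $B_0$ by commutativity preserving
extensions, which is developed by Jezernik and Moravec in \cite{JM}.

\begin{lemma}\label{lemlift}
Let $\fg$ be a Lie algebra of class $<p$ with $B_0(\exp\fg)=0$. If $\fg$ has a
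quotient $\fq=\fq(m,r,\varepsilon)$ with $m>2r$, then $\fg$ has the quotient
$\fd_r$.
\end{lemma}

\begin{proof}
If $\varepsilon=0$, divide $\fq$ by the ideal spanned by the $y_i$ with $i>2r$. So
let $\varepsilon\neq0$. It suffices to show that $\fg$ maps onto
$\tilde\fq=\fq(m+1,r,0)$. Note that $\fq=\tilde\fq/I$ for the central line
$I=\langle y_m-\varepsilon z\rangle$, and that both algebras have class $m+1$.

We claim that $[u,v]\in I$ implies $[u,v]=0$ in $\tilde\fq$. Let
$\fn=\langle y_0,\ldots,y_m,z\rangle$. After a linear change of the pair we may
assume $v\in\fn$. If $u\in\fn$, then $[u,v]\in\langle z\rangle\cap I=0$. Otherwise,
reduction modulo $\langle y_m,z\rangle$ shows that
$v\in\langle y_{m-1},y_m,z\rangle$. This subspace is central in $\fn$ since
$m-1\geq2r$. Hence $[u,v]\in\langle y_m\rangle\cap I=0$, as claimed.

The fiber product $\tilde\fg=\fg\times_{\fq}\tilde\fq$ has class $<p$. By the
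claim, $\exp\tilde\fg$ is a central extension of $\exp\fg$ by $I$ in which
commuting elements have commuting lifts. Its push-out along an embedding
$I\to\QZ$ lies in $B_0(\exp\fg)=0$. So this embedding extends to a character of
$\exp\tilde\fg$, and $I\cap[\tilde\fg,\tilde\fg]=0$. A hyperplane of $\tilde\fg$
containing $[\tilde\fg,\tilde\fg]$ but not $I$ is then a subalgebra mapping
isomorphically onto $\fg$. Thus $\fg\to\fq$ lifts to $\tilde\fq$. The lift is
surjective because $I\subset[\tilde\fq,\tilde\fq]$.
\end{proof}

\section{Proof of Theorems \ref{thmain}, \ref{thorder} and \ref{thquot}}
\label{seproof}

\begin{proof}[Proof of Theorem \ref{thquot}]
Step 1. Suppose first that $G=\exp\fg$, and that $\fg$ has a quotient $\fh$
satisfying the hypotheses of Lemma \ref{lemquot}. Assume $B_0(G)=0$.

By Lemmas \ref{lemquot} and \ref{lemlift} there is a surjection $f:G\to D_r$ for
some $r\geq1$. Comparing classes gives $2r+1\leq(p+1)/2$, that is, $p\geq4r+1$. By
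Theorem \ref{thD} there is $b\in U(D_r)^\perp$ with $b(\lambda(y_r))\neq0$. Since
$f_*U(G)\subset U(D_r)$, we have $f^*b\in U(G)^\perp$.

As $y_r\in[D_r,D_r]$, there is $g\in[G,G]$ with $f(g)=y_r$. Then
$(f^*b)(\lambda(g))=b(\lambda(y_r))\neq0$. By Lemma \ref{lemperm},
$f^*b\notin\Hp(G)$. Theorem \ref{thBP} (2) now gives $H^3_{\nr}(\bC(G))\neq0$.

Step 2. We reduce the general case to Step 1 by an isoclinism.

Let $\rho:R\to S$ be the surjection of finite Lie rings which corresponds to
$G\to Q$ under the Lazard correspondence. By $(*)$ we have $p[R,R]=0$, and so
$pR\subset Z(R)$. Choose generators $u_1,\ldots,u_d$ of $R$ such that
$\rho(u_1),\rho(u_2)$ generate $S$ and $\rho(u_i)=0$ for $i>2$. Put
$\fg=\bF_p^d\oplus[R,R]$ and define
\[
\psi:\fg\to R/Z(R),\quad\psi(a,v)=\sum_ia_iu_i+v,\qquad
[s,s']=(0,[\psi s,\psi s']).
\]
The map $\psi$ is surjective and preserves brackets. So $\fg$ is a Lie algebra over
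$\bF_p$, generated by $\bF_p^d$, with $Z(\fg)=\Ker\psi$ and $[\fg,\fg]=[R,R]$. The
group commutator is given by a universal Lie polynomial without linear terms.
Therefore these identifications form an isoclinism between $\exp\fg$ and $G$. In
particular the two groups have the same class.

The same construction for $S$ and $\rho(u_1),\rho(u_2)$ gives a two-generator Lie
algebra $\fh$ with $\exp\fh$ isoclinic to $Q$. The map
$(a,v)\mapsto((a_1,a_2),\rho v)$ is a surjection $\fg\to\fh$. Conditions (i) and
(ii) of Theorem \ref{thmain} are invariant under isoclinism, so $\fh$ satisfies the
hypotheses of Lemma \ref{lemquot}. By Step 1 and Theorem \ref{thBP} (3), either
$B_0(G)\neq0$ or $H^3_{\nr}(\bC(G))\neq0$.

Step 3. Suppose that $k(G)$ is retract rational for a field $k$ of characteristic
$0$. The maps expressing this are defined over a finitely generated subfield of
$k$, which embeds in $\bC$. So $\bC(G)$ is retract rational, contrary to Step 2.
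\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
In case (i), $\bC(G)$ is rational by Lemma \ref{lemrat}, so both groups vanish. In
case (ii) they vanish by Lemma \ref{lemB0}, Theorem \ref{thE} and Theorem
\ref{thBP} (3). In all other cases apply Theorem \ref{thquot} with $Q=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thorder}]
The class of $G$ is at most $n-1\leq(p+1)/2$, so $G=\exp\fg$ for a two-generator
Lie algebra $\fg$. Suppose that $\fg$ has an abelian ideal of codimension one. Take
generators $x$ outside this ideal and $y$ inside it. Then the ideal has the basis
$(\ad x)^iy$ $(0\leq i\leq n-2)$, and $(\ad x)^{n-1}y=0$. This describes exactly
one Lie algebra, and Lemma \ref{lemrat} applies to its group. Otherwise, unless
$\fg\cong\fe_r$ with $n=2r+2\geq6$, Step 1 of the proof of Theorem \ref{thquot}
applies with $\fh=\fg$.
\end{proof}

\begin{remark}
Degree $3$ cannot be omitted from these theorems. For $p\geq4r+1$ the group $D_r$
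has $B_0(D_r)=0$ and $H^3_{\nr}(\bC(D_r))\neq0$. For $r=1$ and $p=5,7$ this agrees
with the calculation for $\Phi_6$ in Theorem \ref{thknown} (3).
\end{remark}

\begin{remark}
The bound on the class in $(*)$ is sharp for $p=3$. The groups of order $3^5$ in
$\Phi_6$ have two generators, class $3$, an elementary abelian commutator subgroup
and no abelian maximal subgroup. Nevertheless their fields $\bC(G)$ are rational
\cite[Theorem 1.13]{CHHK}. We do not know whether the bound is sharp for $p\geq5$.
\end{remark}

\end{document}
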